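# A short proof of the explicit formula for the fourth moment of the Riemann zeta-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Motohashi's explicit formula for the fourth moment of the zeta-function, with all its main terms, by integrating an ordinary automorphic kernel twice along the diagonal subgroup of $\mathrm{PSL}_2(\mathbb R)$. Two constant terms are removed in each variable. The spectral side then converges absolutely, and the removed terms give the main term of the additive divisor problem through the asymptotics of the harmonic series. We use no Kloosterman sums, Poincaré series, Kirillov model or Rankin–Selberg integral, and we continue analytically in one variable only.

Section 1 states the formula and recalls the earlier proofs. Section 2 restates it in terms of representations. Section 3 introduces the kernel and evaluates its integral by counting matrices. Sections 4 and 5 evaluate the same integral spectrally, which yields an exact formula for additive divisor sums. Section 6 sums over the shift and passes to the central point.

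Throughout, $C>0$ is arbitrarily large, and implied constants may depend on it and on the test functions. We write $\gamma$ for Euler's constant, $\tau$ for the divisor function, $\sigma_z(n)=\sum_{l\mid n}l^z$, and $d^\times y=dy/|y|$.

## 1. Explicit formula

Let $g$ be even, entire, real on $\mathbb R$, and $O((1+|t|)^{-C})$ in every horizontal strip. Put
$$
\mathcal M(g)=\int_{-\infty}^\infty|\zeta(\tfrac12+it)|^4g(t)\,dt,\qquad
g^*(u)=\int_{-\infty}^\infty g(t)e^{-itu}\,dt .
$$
Extending Atkinson's treatment of the mean square [1], Motohashi [11], [13] separated the diagonal in $\mathcal M(g)$ and was led to sums of the type
$$
D_n(F)=\sum_{m=1}^\infty\tau(m)\tau(m+n)F(m/n).\tag{1.1}
$$
He decomposed them by Voronoï summation and Kuznetsov's formula, and continued the result in four complex variables. Bruggeman and Motohashi [3] avoided sums of Kloosterman sums by means of a regularized Poincaré series, the Kirillov model and a double limit. They kept the continuation of [13].

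Later proofs are more general. Nelson [14] made rigorous a proposal of Michel and Venkatesh [10] to integrate a product of two Eisenstein series; this brings in fifteen degenerate terms. Wu [18] used a kernel on the space of all $2\times2$ matrices, with Godement–Jacquet integrals and a continuation in three variables. Kwan [9] obtained the inverse formula from Eisenstein series on $\mathrm{GL}(3)$. For cuspidal and non-split analogues see [2] and [19]. Our aim is economy: we shall decompose (1.1) without deforming it.

Let $\varGamma=\mathrm{PSL}_2(\mathbb Z)$. Choose Hecke eigenbases of the Maass cusp forms, each even or odd, and of the holomorphic cusp forms of weight $2k$:
$$
\psi_j(z)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{i\kappa_j}(2\pi|n|y)e^{2\pi inx},\qquad
\psi_{j,k}(z)=\sum_{n\ge1}\rho_{j,k}(n)n^{k-\frac12}e^{2\pi inz}.
$$
They are orthonormal for the Petersson products formed with $dx\,dy/y^2$. Their Hecke eigenvalues are $t(n)=\rho(n)/\rho(1)$, and their Hecke series $\sum t(n)n^{-s}$ are denoted by $H_j(s)$ and $H_{j,k}(s)$. Put
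$$
\alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi\kappa_j},\qquad
\alpha_{j,k}=\frac{\Gamma(2k)\,|\rho_{j,k}(1)|^2}{2^{4k-1}\pi^{2k+1}},
$$
$$
Q_\nu(r)=r^{-\frac12-\nu}\,\frac{\Gamma(\frac12+\nu)^2}{\Gamma(1+2\nu)}\,
{}_2F_1\Big(\tfrac12+\nu,\tfrac12+\nu;1+2\nu;-\frac1r\Big),
$$
$$
\Lambda(\nu;g)=\int_0^\infty\frac{g^*(\log(1+1/r))}{\sqrt{r(r+1)}}\,
\operatorname{Re}\Big\{\Big(1-\frac1{\sin\pi\nu}\Big)Q_\nu(r)\Big\}\,dr .
$$

**Theorem A** (Motohashi). *We have*
$$
\begin{aligned}
\mathcal M(g)=\mathcal M_0(g)&+\sum_j\alpha_jH_j(\tfrac12)^3\Lambda(i\kappa_j;g)
+\sum_{k}\sum_j\alpha_{j,k}H_{j,k}(\tfrac12)^3\Lambda(k-\tfrac12;g)\\
&+\int_{(0)}\frac{\big(\zeta(\frac12+\nu)\zeta(\frac12-\nu)\big)^3}{\zeta(1+2\nu)\zeta(1-2\nu)}\Lambda(\nu;g)\,\frac{d\nu}{\pi i},
\end{aligned}\tag{1.2}
$$
*where, with effectively computable real absolute constants $c(p,q,u,v)$,*
$$
\begin{aligned}
\mathcal M_0(g)={}&\int_{-\infty}^\infty\sum_{\substack{p,q,u,v\ge0\\pu+qv\le4}}c(p,q,u,v)
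\operatorname{Re}\Big\{\Big(\frac{\Gamma^{(p)}}\Gamma\Big)^u\Big(\frac{\Gamma^{(q)}}\Gamma\Big)^v(\tfrac12+it)\Big\}g(t)\,dt\\
&-2\pi\operatorname{Re}\big\{(\gamma-\log2\pi)g(\tfrac i2)+\tfrac i2g'(\tfrac i2)\big\}.
\end{aligned}\tag{1.3}
$$

The sum in (1.3) is given in closed form in (6.10).

**Remark.** The one substantial input is the spectral theorem for $L^2(\varGamma\backslash\mathrm{PSL}_2(\mathbb R))$. The other facts we quote are standard and are stated where needed. Nothing from [3] is assumed.

## 2. Reformulation

Let $G=\mathrm{PSL}_2(\mathbb R)$, and write
$$
\mathrm n[x]=\begin{bmatrix}1&x\\&1\end{bmatrix},\quad
\bar{\mathrm n}[x]=\begin{bmatrix}1&\\x&1\end{bmatrix},\quad
\mathrm a[y]=\begin{bmatrix}\sqrt y&\\&1/\sqrt y\end{bmatrix},\quad
\mathrm k[\theta]=\begin{bmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{bmatrix}.
$$
The Haar measure at $\mathrm g=\mathrm n[x]\mathrm a[y]\mathrm k[\theta]$ is $d\mathrm g=dx\,dy\,d\theta/(\pi y^2)$, with $\theta$ taken modulo $\pi$.

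Apart from the constants, the spectral decomposition of $L^2(\varGamma\backslash G)$ has components $V$ of three kinds (see [4, Chapter 2] and [6]). Each is an irreducible unitary representation $U$ with a parameter $\nu=\nu_V$. It has an orthonormal basis $e_p$ with $U(\mathrm k[\theta])e_p=e^{2ip\theta}e_p$, realized by automorphic forms $\varphi_p$.

1. Each $\psi_j$ gives a principal series, with $\nu=i\kappa_j$, $p\in\mathbb Z$ and $\varphi_0=\psi_j$.
2. Each $\psi_{j,k}$ gives two discrete series, with $\nu=k-\frac12$. One has $p\ge k$ and $\varphi_k=y^ke^{2ik\theta}\psi_{j,k}$. The other is its complex conjugate.
3. Each $\nu\in i\mathbb R$ gives a principal series, where $\varphi_p$ is the Eisenstein series formed from $y^{\frac12+\nu}e^{2ip\theta}$.

We write $\int dV$ for the sum over the first two kinds plus the integral over the third against $d\nu/4\pi i$. A subscript $*$ denotes the index $p$ of least absolute value.

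A cuspidal $V$ inherits $t_V(n)$, $H_V$ and $\alpha_V$ from its classical form. In the third case the non-constant part of $\varphi_0$ has the shape of an even $\psi_j$, with $\rho(1)=2\pi^{\frac12+\nu}/(\Gamma(\frac12+\nu)\zeta(1+2\nu))$. Accordingly
$$
t_V(n)=n^{-\nu}\sigma_{2\nu}(n),\qquad H_V(s)=\zeta(s+\nu)\zeta(s-\nu),\qquad
\alpha_V=\frac{|\rho(1)|^2}{\cos\pi\nu}=\frac4{|\zeta(1+2\nu)|^2}.
$$

Only crude bounds are needed. We have $t_V(n)\ll n$, and the set $|\nu_V|\le N$ has measure $O(N^2)$. For cuspidal $V$, the function $H_V(s)$ is entire and is $\ll(1+|\nu|)^{O(1)}$ for bounded $s$. Its functional equation gives $H_V(\frac12)=0$ if $\psi_j$ is odd or if $k$ is odd (see [13, Chapter 3]).

A fixed element of the Lie algebra sends $e_p$ to a combination of $e_{p-1},e_p,e_{p+1}$ with coefficients $O(1+|\nu|+|p|)$. For the generator $\mathbf A$ of $\mathrm a[e^t]$ this reads
$$
\mathbf Ae_p=\lambda_pe_{p+1}-\overline{\lambda_{p-1}}\,e_{p-1},\qquad 4|\lambda_p|^2=(p+\tfrac12)^2-\nu^2.\tag{2.1}
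$$
We also have the usual estimate
$$
\varphi_p(\mathrm n[x]\mathrm a[y])\ll(1+|\nu|+|p|)^{O(1)}y^{\frac12}\qquad(y\ge\tfrac12).\tag{2.2}
$$
For cusp forms this is Sobolev's inequality, since a neighbourhood of fixed size at height $y$ covers its image in $\varGamma\backslash G$ at most $O(y)$ times. An Eisenstein series has constant term $y^{\frac12+\nu}+\omega_py^{\frac12-\nu}$ with $|\omega_p|=1$, and its other Fourier coefficients are
$$
\frac{\sigma_{-2\nu}(|m|)}{\zeta(1+2\nu)}\,y^{\frac12-\nu}\int_{-\infty}^\infty\frac{e^{2\pi imyt}}{(1+t^2)^{\frac12+\nu}}\Big(\frac{t+i}{t-i}\Big)^pdt .
$$
Two partial integrations and $1/\zeta(1+2\nu)\ll\log(2+|\nu|)$ give (2.2) in this case.

Now define
$$
\Xi(r;\nu)=\begin{cases}
Q_\nu(r)+Q_{-\nu}(r)+\dfrac{Q_{-\nu}(r)-Q_\nu(r)}{\sin\pi\nu},&|\operatorname{Re}\nu|<\frac12,\\[2mm]
2(-1)^kQ_\nu(r),&\nu=k-\frac12,\ k\ge1,
\end{cases}\tag{2.3}
$$
$$
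\Theta(\nu;g)=\int_0^\infty\frac{g^*(\log(1+1/r))}{\sqrt{r(r+1)}}\,\Xi(r;\nu)\,dr .
$$
The Bessel function of a representation is
$$
j_\nu(u)=\frac{\pi\sqrt{|u|}}{\sin\pi\nu}\,(J_{-2\nu}-J_{2\nu})\big(4\pi\sqrt{|u|}\big)
$$
for $u>0$, and the same with $I$ in place of $J$ for $u<0$.

**Theorem B.** *With $\mathcal M_0$ as in (1.3),*
$$
\mathcal M(g)=\mathcal M_0(g)+\frac12\int\alpha_VH_V(\tfrac12)^3\,\Theta(\nu_V;g)\,dV.\tag{2.4}
$$
*Moreover, for every $\nu=\nu_V$,*
$$
\Xi(r;\nu)=\int_{\mathbb R^\times}j_0(-u)\,j_\nu(u/r)\,\frac{d^\times u}{\sqrt{|u|}}.\tag{2.5}
$$

This is the form given in [3], where $\frac12\alpha_V$ is written $|\varrho_V(1)|^2+|\varrho_V(-1)|^2$. The identities (1.2) and (2.4) agree term by term. Indeed $\Theta=2\Lambda$ for imaginary $\nu$, and $\Theta=\Lambda$ for $\nu=k-\frac12$ with $k$ even, while odd $k$ contribute nothing. We prove (2.4) in Sections 3–6. The identity (2.5) is not used there, and we settle it now.

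*Proof of (2.5).* By [17, §13.45 (1)], for $\operatorname{Re}\nu>-\frac12$,
$$
\frac2{\sqrt r}\int_0^\infty K_0(x)J_{2\nu}(x/\sqrt r)\,dx=Q_\nu(r).
$$
Put $x=4\pi\sqrt{|u|}$. For $u>0$ we have $j_0(-u)=4\sqrt uK_0(x)$. This range therefore gives the fraction in (2.3) if $\nu$ is imaginary, and $2(-1)^kQ_\nu$ if $\nu=k-\frac12$. The range $u<0$ gives
$$
-\frac{4\cos\pi\nu}{\sqrt r}\int_0^\infty Y_0(x)K_{2\nu}(x/\sqrt r)\,dx,
$$
which vanishes for $\nu=k-\frac12$. For imaginary $\nu$, insert $-\pi Y_0(x)=K_0(ix)+K_0(-ix)$ and turn the two paths through $-\pi/2$ and $\pi/2$ respectively. Since
$$
iK_{2\nu}(ix)-iK_{2\nu}(-ix)=\frac{\pi}{2\cos\pi\nu}\big(J_{2\nu}(x)+J_{-2\nu}(x)\big),
$$
the result is $Q_\nu+Q_{-\nu}$. ∎

In our argument $\Xi$ will arise in a more elementary form.

**Lemma 1.** *Let $a,b,c,d>0$, $ad-bc=1$, $r=bc$, and $X=|(ax+c)(bx+d)/x|$. Then*
$$
Q_\nu(r)=\int_0^\infty X^{-\frac12-\nu}\,d^\times x,\qquad
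\Xi(r;\nu)=\int_{-\infty}^\infty X^{-\frac12-\nu}\,d^\times x,\tag{2.6}
$$
*for $\operatorname{Re}\nu>-\frac12$ and $|\operatorname{Re}\nu|<\frac12$ respectively.*

*Proof.* The substitution $t=c/(ax+c)$ turns the integrand into $|t(1-t)|^{\nu-\frac12}|t+r|^{-\frac12-\nu}dt$. The range $x>0$ becomes $(0,1)$ and gives Euler's integral for $Q_\nu$. The range $(-\infty,-r)$ gives $Q_{-\nu}$, by $t\mapsto-r/t$. Let $I_1,I_2$ be the integrals over $(1,\infty)$ and $(-r,0)$.

By Cauchy's theorem, $t^{\nu-\frac12}(t-1)^{\nu-\frac12}(t+r)^{-\frac12-\nu}$ has integral zero along either side of the real axis. Thus
$$
\omega^{-1}I_1+\omega I_2=Q_{-\nu}-Q_\nu,\qquad\omega=e^{\pm\pi i(\nu-\frac12)}.
$$
Adding the two equations gives $(I_1+I_2)\sin\pi\nu=Q_{-\nu}-Q_\nu$. ∎

Fix $0<\sigma<\frac12$. Euler's integral gives $Q_{\pm\sigma}(r)\ll r^{-\frac12\mp\sigma}$. By (2.6), $|\Xi(r;\nu)|\le\Xi(r;\sigma)+\Xi(r;-\sigma)$ if $|\operatorname{Re}\nu|\le\sigma$. Also $Q_{k-\frac12}\le Q_\sigma$, because $X\ge1$ for $x>0$. Hence, uniformly for $|\operatorname{Re}\nu|\le\sigma$ and for $\nu=k-\frac12$,
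$$
\Xi(r;\nu)\ll_\sigma r^{-\frac12}(r^\sigma+r^{-\sigma}).\tag{2.7}
$$
Finally, the hypergeometric equation reads
$$
\mathcal D\,\Xi=(\nu^2-\tfrac14)\,\Xi,\qquad\mathcal D=\frac d{dr}\,r(r+1)\frac d{dr}.\tag{2.8}
$$

## 3. Automorphic kernel

Let $G^+$ be the set of $\mathrm g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ with $a,b,c,d>0$. We use $r=bc$, $c$ and $d$ as coordinates on it. The bottom row is $\pm y^{-\frac12}(-\sin\theta,\cos\theta)$, and left multiplication by $\mathrm n[x]$ adds $xcd$ to $r$. Hence $d\mathrm g=\frac2\pi\,dr\,d^\times c\,d^\times d$.

With $u=\sqrt{y_1y_2}$ and $v=\sqrt{y_1/y_2}$ we have
$$
\mathrm a[y_1]^{-1}\mathrm g\,\mathrm a[y_2]=\begin{bmatrix}a/v&b/u\\cu&dv\end{bmatrix},\qquad
d^\times y_1\,d^\times y_2=2\,d^\times u\,d^\times v.\tag{3.1}
$$
Given $F\in C_c^\infty(0,\infty)$, we can therefore choose $f\in C_c^\infty(G^+)$, a product of $F(r)$ and a bump function of $(c,d)$, such that
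$$
\iint f(\mathrm a[y_1]^{-1}\mathrm g\,\mathrm a[y_2])\,d^\times y_1\,d^\times y_2=F(bc)\qquad(\mathrm g\in G^+).\tag{3.2}
$$
We extend $f$ by zero to $G$. For any continuous $\Psi$,
$$
\pi\int_Gf(\mathrm g)\Psi(bc)\,d\mathrm g=\int_0^\infty F(r)\Psi(r)\,dr.\tag{3.3}
$$

Fix $n\ge1$. Let $\varGamma_n\subset G$ consist of the integral matrices of determinant $n$, divided by $\sqrt n$, and put
$$
\mathcal K(\mathrm g_1,\mathrm g_2)=\sum_{\xi\in\varGamma_n}f(\mathrm g_1^{-1}\xi\,\mathrm g_2).
$$
This is the kernel of $\phi\mapsto\sqrt n\,T_n\int f(\mathrm g)\phi(\,\cdot\,\mathrm g)\,d\mathrm g$, where $T_n$ is the Hecke operator. The spectral theorem gives
$$
\mathcal K(\mathrm g_1,\mathrm g_2)=\text{const}+\sqrt n\int t_V(n)\sum_{p,q}f_{pq}\,\varphi_p(\mathrm g_1)\overline{\varphi_q(\mathrm g_2)}\,dV,\tag{3.4}
$$
with $f_{pq}=\int f(\mathrm g)\langle U(\mathrm g)e_q,e_p\rangle\,d\mathrm g$. Partial integration with the Casimir operator and the rotations on both sides shows that
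$$
f_{pq}\ll(1+|\nu|+|p|+|q|)^{-C}.\tag{3.5}
$$
By (2.2), the expansion (3.4) thus converges absolutely and locally uniformly.

Eisenstein series are not integrable along the diagonal subgroup, as both of its ends run into the cusp. We remove a constant term for each end. For a continuous function $\phi$ on $\varGamma\backslash G$, put
$$
\phi^\natural(y)=\phi(\mathrm a[y])-\int_0^1\phi(\mathrm n[x]\mathrm a[y])\,dx-\int_0^1\phi(\bar{\mathrm n}[x]\mathrm a[y])\,dx.\tag{3.6}
$$

**Lemma 2.** *We have $\varphi_p^\natural(1/y)=(-1)^p\varphi_p^\natural(y)$ and*
$$
\varphi_p^\natural(y)\ll(1+|\nu|+|p|)^{O(1)}\min(y,1/y)^{\frac12}.
$$

*Proof.* The element $\mathrm w=\mathrm k[\pi/2]$ lies in $\varGamma$, and $\mathrm w\,\bar{\mathrm n}[x]\mathrm a[y]=\mathrm n[-x]\mathrm a[1/y]\,\mathrm w$. Writing $\varphi_p^0(y)$ for the constant term, we get
$$
\varphi_p^\natural(y)=\varphi_p(\mathrm a[y])-\varphi_p^0(y)-(-1)^p\varphi_p^0(1/y)\tag{3.7}
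$$
and $\varphi_p(\mathrm a[1/y])=(-1)^p\varphi_p(\mathrm a[y])$. This gives the symmetry.

Now let $y\ge1$. The last term of (3.7) is at most $2y^{-\frac12}$ in modulus. The difference of the first two is at most $\sup_x|\partial_x\varphi_p(\mathrm n[x]\mathrm a[y])|$. At these points $y\partial_x$ is the action of the generator of $\mathrm n[x]$, so (2.2) gives the bound. ∎

We may therefore define
$$
\ell_p=\int_0^\infty\varphi_p^\natural(y)\,d^\times y .
$$
Let $\mathcal K^{\natural\natural}(y_1,y_2)$ be the result of applying (3.6) to both variables of $\mathcal K$. By (3.4), (3.5) and Lemma 2, it is a constant plus an integrable function.

We integrate it against a cut-off of mean zero. Let $\chi_T(u)$ be $1$ for $|\log u|\le T$, $-1$ for $T<|\log u|\le2T$, and $0$ otherwise. Put
$$
I_T(P)=\iint P(y_1,y_2)\,\chi_T(u)\chi_T(v)\,d^\times y_1\,d^\times y_2 .
$$
If $P$ is integrable, $I_T(P)$ tends to its integral as $T\to\infty$. If $P$ is independent of $u$ or of $v$, then $I_T(P)=0$. Hence
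$$
\lim_{T\to\infty}I_T(\mathcal K^{\natural\natural})=\sqrt n\int t_V(n)\sum_{p,q}f_{pq}\,\ell_p\overline{\ell_q}\,dV.\tag{3.8}
$$

**Lemma 3.** *The limit (3.8) equals $D_n(F)-M_n(F)$, where*
$$
M_n(F)=n\int_0^\infty F(r)\sum_{h=1}^\infty\frac{c_h(n)}{h^2}\Big(\log\frac{nr}{h^2}+2\gamma\Big)\Big(\log\frac{n(r+1)}{h^2}+2\gamma\Big)dr\tag{3.9}
$$
*and $c_h(n)$ is Ramanujan's sum.*

*Proof.* The function $\mathcal K^{\natural\natural}$ has nine terms, which we sort by the number of unipotent averages.

*No average.* The function $\mathcal K(\mathrm a[y_1],\mathrm a[y_2])$ has compact support. By (3.2) its integral is $\sum_{\xi\in\varGamma_n\cap G^+}F(bc)=D_n(F)$.

*Two averages.* Consider the term in which $\xi$ is replaced by $\mathrm n[x]\,\xi\,\mathrm n[x']$. The entry $c$ is unchanged, so only $c\ne0$ contributes. The entries $a,d$ become $a+xc$, $d+x'c$. Hence each double coset $\mathrm n[\mathbb Z]\,\xi\,\mathrm n[\mathbb Z]$ gives
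$$
\frac1{c^2}\iint_{\mathbb R^2}f\left(\begin{bmatrix}x_1/v&*\\cu&x_2v\end{bmatrix}\right)dx_1\,dx_2,
$$
where the determinant fixes the entry $*$. This is independent of $v$. In the other three terms the unchanged entry is $b$, $a$ or $d$, and its two neighbours are integrated over $\mathbb R^2$. By (3.1) the results are independent of $v$, $u$ and $u$ respectively. So $I_T$ annihilates all four terms.

*One average.* Consider the term in which $\xi$ is replaced by $\mathrm n[x]\,\xi$. The integral matrices of determinant $n$ with bottom row $(l,l')$ form $\delta=\gcd(l,l')$ orbits under $\mathrm n[\mathbb Z]$ if $\delta\mid n$, and there are none otherwise. In both cases the number of orbits is $\sum_{h\mid\delta}c_h(n)$. Unfolding, and taking $r$ as the variable in place of $x$, we find that the term equals
$$
\sum_{l,l'\ge1}\ \sum_{h\mid\gcd(l,l')}c_h(n)\,\frac n{ll'}\int_0^\infty f\Big(r,\frac{lu}{\sqrt n},\frac{l'v}{\sqrt n}\Big)dr,
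$$
with $f$ written in the coordinates $(r,c,d)$. Its image under $I_T$ is
$$
\pi n\int_Gf(\mathrm g)\sum_{h\ge1}\frac{c_h(n)}{h^2}\,S_T\Big(\frac{c\sqrt n}h\Big)S_T\Big(\frac{d\sqrt n}h\Big)d\mathrm g,\qquad
S_T(x)=\sum_{l\ge1}\frac{\chi_T(x/l)}l .
$$
For $T>|\log x|$ we have
$$
S_T(x)=2\sum_{l\le xe^T}\frac1l-\sum_{l\le xe^{2T}}\frac1l .
$$
This is $\log x+O(1)$, and it tends to $\log x+\gamma$ as $T\to\infty$. For $T\le|\log x|$ we have trivially $|S_T(x)|\le1+3|\log x|$. Since $|c_h(n)|\le n$, dominated convergence gives the limit
$$
\pi n\int_Gf(\mathrm g)\sum_{h\ge1}\frac{c_h(n)}{h^2}L(c)L(d)\,d\mathrm g,\qquad L(x)=\log\frac{x\sqrt n}h+\gamma .
$$

The interchanges $b\leftrightarrow c$ and $a\leftrightarrow d$ are anti-automorphisms of $G$ that preserve $G^+$, $\varGamma_n$ and $d\mathrm g$. In (3.1) they invert $u$ and $v$ respectively, so they preserve $I_T$. They carry the term just treated to the other three, which therefore give $L(b)L(d)$, $L(c)L(a)$ and $L(b)L(a)$ in place of $L(c)L(d)$. The four products add up to
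$$
\big(L(b)+L(c)\big)\big(L(a)+L(d)\big)=\Big(\log\frac{nr}{h^2}+2\gamma\Big)\Big(\log\frac{n(r+1)}{h^2}+2\gamma\Big).
$$
These terms carry a minus sign, and (3.3) completes the proof. ∎

**Remark.** Reading (1.1) as a sum over integral matrices, with Hecke operators accounting for $n$, is Motohashi's idea [13, Section 4.2] and the starting point of [3]. The double integral of a kernel over a split torus is due to Jacquet [7]. The closest earlier argument is that of Wu [18], who subtracts one constant term in each variable and then continues analytically. Subtracting constant terms at both ends of the imaginary axis is a classical device in Hecke's theory of Eisenstein series, and $\chi_T$ amounts to Richardson extrapolation. We have not seen these devices combined as above.

## 4. Matrix coefficients

We now evaluate the sum over $p,q$ in (3.8). By (3.6), $(\mathbf A\varphi_p)^\natural=y\,\partial_y\varphi_p^\natural$, and by Lemma 2 this has integral zero. Together with (2.1) and the symmetry in Lemma 2, we get
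$$
\lambda_p\ell_{p+1}=\overline{\lambda_{p-1}}\,\ell_{p-1},\qquad\ell_p=0\quad(p\text{ odd}).\tag{4.1}
$$
The recurrence holds for every index $p$ occurring in $V$, with absent terms read as zero. This is all that the present section uses about $\ell_p$. Put
$$
\beta_V=\frac{|\Gamma(\frac14+\frac\nu2)|^4}{4|\Gamma(\frac12+\nu)|^2}\quad(\nu\in i\mathbb R),\qquad
\beta_V=\frac\pi2\,\frac{4^k\,\Gamma(k)^2}{\Gamma(2k)}\quad(\nu=k-\tfrac12).
$$

**Lemma 4.** *For every $V$,*
$$
\sum_{p,q}f_{pq}\,\ell_p\overline{\ell_q}=\frac{|\ell_*|^2}{4\beta_V}\int_0^\infty F(r)\,\Xi(r;\nu)\,dr .
$$

*Proof.* Let $\Phi(\mathrm g)=\langle U(\mathrm g)e_*,e_*\rangle$, and put
$$
\mu_p=\int_0^\infty\langle U(\mathrm a[y])e_p,e_*\rangle\,d^\times y,\qquad
\Psi(bc)=\iint\Phi(\mathrm a[y_1]\,\mathrm g\,\mathrm a[y_2])\,d^\times y_1\,d^\times y_2\quad(\mathrm g\in G^+).
$$
We first compute $\mu_*$ and $\Psi$ from the beta integral
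$$
\int_0^\infty\big(x_1\sqrt y+x_2/\sqrt y\,\big)^{-2z}d^\times y=\frac{\Gamma(z)^2}{\Gamma(2z)}(x_1x_2)^{-z}\qquad(\operatorname{Re}z>0).\tag{4.2}
$$
It holds for $x_1,x_2>0$, and for integral $z$ also when $\operatorname{Re}(x_1/x_2)>0$.

The principal series acts on even homogeneous functions of degree $-1-2\nu$ on $\mathbb R^2$, with $e_0$ a power of the Euclidean norm. Thus
$$
\Phi(\mathrm g_2^{-1}\mathrm g_1)=\frac1\pi\int_{-\infty}^\infty\|(x,1)\mathrm g_1\|^{-1-2\nu}\,\|(x,1)\mathrm g_2\|^{-1+2\nu}\,dx .
$$
By (4.2),
$$
\int_0^\infty\|(x_1,x_2)\mathrm a[y]\|^{-1\mp2\nu}d^\times y=\frac{\Gamma(\frac14\pm\frac\nu2)^2}{2\Gamma(\frac12\pm\nu)}\,|x_1x_2|^{-\frac12\mp\nu}.
$$
Applying this to one factor leaves another integral (4.2). Applying it to both leaves the second integral (2.6). All of these converge absolutely, and we find
$$
\mu_*=\frac{2\beta_V}\pi,\qquad\Psi(r)=\frac{\beta_V}\pi\,\Xi(r;\nu).\tag{4.3}
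$$
Every $U$ here is tempered, so $|\langle U(\mathrm g)e_p,e_q\rangle|$ is at most the function $\Phi(\mathrm g)$ belonging to $\nu=0$ [5, Theorem 2]. The case $\nu=0$ of (4.3) therefore shows that the integrals defining $\mu_p$ and $\Psi$ converge absolutely for every $V$, uniformly in $p$.

For the holomorphic discrete series, $\Phi(\mathrm g)=4^k\big((a+ic)+(d-ib)\big)^{-2k}$ (see [8, §14]). Here (4.2) gives $\mu_*=2\beta_V/\pi$ again, and integration over $y_2$ leaves
$$
\Psi(r)=\mu_*\int_0^\infty\Big(\frac{(ay+ic)(d-iby)}y\Big)^{-k}d^\times y .
$$
Put $y=ix$ and turn the path to the positive $x$-axis. By (2.6), $\Psi=\mu_*Q_{k-\frac12}$. So (4.3) holds when $k$ is even, and by conjugation it also holds for the antiholomorphic series.

Next we compare $\ell_p$ with $\mu_p$. The $\mu_p$ satisfy the recurrence in (4.1), for the same reason as the $\ell_p$. In the principal series, conjugation by $\mathrm w$ shows that they too vanish for odd $p$. The coefficient $\lambda_p$ is non-zero whenever $e_p$ and $e_{p+1}$ both occur. So in either series these conditions determine a sequence from its term of index $*$, and
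$$
\ell_p=(\ell_*/\mu_*)\,\mu_p .
$$
For odd $k$ we have $\ell_*=0$, and both sides of the lemma vanish. In all other cases Parseval's identity, (3.5) and (3.3) give
$$
\sum_{p,q}f_{pq}\,\mu_p\overline{\mu_q}
=\iint\!\int_Gf(\mathrm g)\,\Phi(\mathrm a[y_1]\,\mathrm g\,\mathrm a[y_2]^{-1})\,d\mathrm g\,d^\times y_1\,d^\times y_2
=\frac1\pi\int_0^\infty F(r)\Psi(r)\,dr,
$$
and (4.3) finishes the proof. ∎

**Remark.** The comparison of a period with a model functional through uniqueness is a known method; see Reznikov [15]. The model used here, a matrix coefficient integrated over a torus, goes back to Waldspurger [16].

## 5. Periods

One number remains to be computed for each $V$, and it is Hecke's integral.

**Lemma 5.** *For every $V$, $|\ell_*|^2=\alpha_V\beta_VH_V(\frac12)^2$.*

*Proof.* The Mellin transform $\int_0^\infty\varphi_*^\natural(y)y^z\,d^\times y$ is regular for $|\operatorname{Re}z|<\frac12$. It is the continuation, from large $\operatorname{Re}z$, of the Mellin transform of $\varphi_*(\mathrm a[y])-\varphi_*^0(y)$. Indeed, by (3.7) the two functions differ by a combination of powers of $y$, and the continued integrals of a power over $(0,1)$ and $(1,\infty)$ cancel.

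Integrate the Fourier series termwise and put $z=0$. This gives
$$
\ell_0=\frac{\rho(1)}{2\sqrt\pi}\,\big|\Gamma(\tfrac14+\tfrac\nu2)\big|^2H_V(\tfrac12),\qquad
\ell_k=\frac{\rho(1)\,\Gamma(k)}{(2\pi)^k}\,H_V(\tfrac12).\tag{5.1}
$$
The first formula applies to even Maass forms and Eisenstein series, and the second to holomorphic forms. The lemma follows, since $H_V(\frac12)$ is real and $|\Gamma(\frac12+\nu)|^2=\pi/\cos\pi\nu$ for imaginary $\nu$. For odd Maass forms both sides vanish. ∎

Lemmas 2 and 5 and Stirling's formula also give
$$
\alpha_VH_V(\tfrac12)^2\ll(1+|\nu_V|)^{O(1)}.\tag{5.2}
$$

To remove the condition of compact support, suppose that for some $\eta>\frac12$ and all $j\ge0$
$$
\Big(r\frac d{dr}\Big)^jF(r)\ll_j\min(r^C,r^{-\eta}).\tag{5.3}
$$
Write $F=\sum_iF_i$ with a smooth dyadic partition of unity. The bounds (5.3) hold uniformly for the $F_i$ and are preserved by $\mathcal D$. Repeated partial integration with (2.8), followed by (2.7) with a small $\sigma$, yields
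$$
\sum_i\Big|\int_0^\infty F_i(r)\,\Xi(r;\nu_V)\,dr\Big|\ll(1+|\nu_V|)^{-C}.\tag{5.4}
$$

**Lemma 6.** *If $F$ satisfies (5.3) with $\eta>1$, then*
$$
D_n(F)=M_n(F)+\frac{\sqrt n}4\int\alpha_Vt_V(n)H_V(\tfrac12)^2\int_0^\infty F(r)\,\Xi(r;\nu_V)\,dr\,dV.\tag{5.5}
$$

*Proof.* For each $F_i$, combine (3.8) with Lemmas 3–5. Then sum over $i$. The expressions (1.1) and (3.9) converge absolutely, and the spectral term is controlled by (5.2) and (5.4). ∎

**Remark.** The identity (5.5) is due to Motohashi [12, Theorem 3], who derived it from Kuznetsov's formula.

## 6. Central point

For $\operatorname{Re}s>1$ put
$$
J(s)=\frac1i\int_{(0)}\zeta\Big(\frac{1+s}2+z\Big)^2\zeta\Big(\frac{1+s}2-z\Big)^2g(iz)\,dz .
$$
Moving the path far to the right shows that $J$ is meromorphic on $\mathbb C$. For $\operatorname{Re}s<1$, move it back. As the integrand is even, $J(s)$ is then the same integral plus $4\pi$ times the residue at $z=(1-s)/2$. Using $\zeta(0)=-\frac12$ and $\zeta'(0)/\zeta(0)=\log2\pi$, we see that $J$ is regular at $0$ and that
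$$
\mathcal M(g)=J(0)-2\pi\big\{(\gamma-\log2\pi)g(\tfrac i2)+\tfrac i2g'(\tfrac i2)\big\}.\tag{6.1}
$$
The expression in braces is real, so this accounts for the second line of (1.3).

Define
$$
F_s(r)=\frac{g^*(\log(1+1/r))}{(r(r+1))^{(1+s)/2}},\qquad\Theta_s(\nu)=\int_0^\infty F_s(r)\,\Xi(r;\nu)\,dr .
$$
A shift of contour shows that all derivatives of $g^*(u)$ are $O(e^{-C|u|})$. Hence $F_s$ satisfies (5.3) with $\eta=1+\operatorname{Re}s$, locally uniformly in $s$.

For $\operatorname{Re}s>3$, expand the zeta-functions and separate the diagonal:
$$
J(s)=\frac{\zeta(1+s)^4}{\zeta(2+2s)}\,g^*(0)+2\sum_{n\ge1}n^{-1-s}D_n(F_s).
$$
Insert (5.5), and use $\sum_{n,h}c_h(n)n^{-x}h^{-x'}=\zeta(x)\zeta(x+x'-1)/\zeta(x')$. Everything converges absolutely, and we obtain
$$
J(s)=\frac{\zeta(1+s)^4}{\zeta(2+2s)}\,g^*(0)+\mathcal R(s)+\mathcal S(s),\tag{6.2}
$$
where
$$
\mathcal R(s)=2\,\partial\Big[Z(s,z_1+z_2)\int_0^\infty F_s(r)\,r^{z_1}(r+1)^{z_2}\,dr\Big],\tag{6.3}
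$$
$$
\mathcal S(s)=\frac12\int\alpha_VH_V(\tfrac12+s)H_V(\tfrac12)^2\,\Theta_s(\nu_V)\,dV.\tag{6.4}
$$
Here $\partial$ means $\partial^2/\partial z_1\partial z_2$ at $z_1=z_2=0$, and
$$
Z(s,z)=e^{2\gamma z}\,\frac{\zeta(s-z)\zeta(1+s+z)}{\zeta(2+2z)} .
$$

The function $\mathcal R$ is meromorphic for $\operatorname{Re}s>0$. By (5.2) and (5.4), the cuspidal part of (6.4) is regular for $\operatorname{Re}s>-\frac12$. Its continuous part is
$$
\int_{(0)}\zeta(\tfrac12+s+\nu)\zeta(\tfrac12+s-\nu)\,
\frac{\zeta(\frac12+\nu)^2\zeta(\frac12-\nu)^2}{\zeta(1+2\nu)\zeta(1-2\nu)}\,\Theta_s(\nu)\,\frac{d\nu}{2\pi i},
$$
which is regular in each of the regions $\operatorname{Re}s>\frac12$ and $|\operatorname{Re}s|<\frac12$. In both regions $\mathcal S(s)$ will mean the expression (6.4) itself. In particular $\mathcal S(0)$ is the spectral term of (2.4).

By (2.7), $\Theta_s(\nu)$ is regular for $\operatorname{Re}s>0$, $|\operatorname{Re}\nu|<\frac12$, and it is even in $\nu$. To continue across $s=\frac12$, bend the path into a small semicircle about $\nu=0$, move $s$, and straighten the path again. The poles $\nu=\pm(\frac12-s)$ contribute equally. Hence, for $0<s<\frac12$,
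$$
J(s)-\mathcal S(s)=\frac{\zeta(1+s)^4}{\zeta(2+2s)}\,g^*(0)+\mathcal R(s)
+2\,\frac{\zeta(s)^2\zeta(1-s)^2}{\zeta(2-2s)}\,\Theta_s(\tfrac12-s).\tag{6.5}
$$

The terms on the right reduce to beta integrals. For small $z_1,z_2$, the integral in (6.3) is $\int g(t)B(t;z_1,z_2)\,dt$, where
$$
\begin{aligned}
B(t;z_1,z_2)&=\int_0^\infty r^{z_1-\frac{1+s}2+it}(r+1)^{z_2-\frac{1+s}2-it}\,dr\\
&=\Gamma(s-z_1-z_2)\,\frac{\Gamma(\frac{1-s}2+z_1+it)}{\Gamma(\frac{1+s}2-z_2+it)}.
\end{aligned}\tag{6.6}
$$
For the last term put
$$
B_\pm=B(\pm t;0,0),\qquad B_0=\frac{\Gamma(\frac{1-s}2+it)\,\Gamma(\frac{1-s}2-it)}{\Gamma(1-s)} .
$$

**Lemma 7.** *For $0<s<\frac12$,*
$$
2\Theta_s(\tfrac12-s)=\int_{-\infty}^\infty\big\{2(1+\sec\pi s)B_+^2+(1-\sec\pi s)B_0^2\big\}\,g(t)\,dt.\tag{6.7}
$$

*Proof.* Put $r=1/(e^u-1)$, so that $F_s(r)\,|dr|=(2\sinh\frac u2)^{s-1}g^*(u)\,du$. In Lemma 1 take $a=d=\sqrt{r+1}$, $b=c=\sqrt r$ and $x=\pm e^v$. Then
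$$
X=\frac{|2\cosh\frac u2\pm2\cosh v|}{2\sinh\frac u2}.
$$
With $E_\pm(v)=|e^{v/2}\pm e^{-v/2}|^{s-1}$, the $(s-1)$-th power of the numerator is $E_\pm(\frac u2+v)E_\pm(\frac u2-v)$. The powers of $\sinh\frac u2$ cancel, and we are left with convolutions:
$$
2\Theta_s(\tfrac12-s)=\int_{-\infty}^\infty g^*(u)\,(E_+*E_++E_-*E_-)(u)\,du .
$$
The functions $E_+$ and $E_-$ are integrable, with Fourier transforms $B_0$ and $B_++B_-$. So the right side is
$$
\int_{-\infty}^\infty\big\{B_0^2+(B_++B_-)^2\big\}\,g(t)\,dt.\tag{6.8}
$$
The reflection formula gives $B_\pm=B_0\cos\pi(\frac s2\pm it)/\sin\pi s$, whence
$$
2B_+B_-\cos\pi s=B_+^2+B_-^2-B_0^2 .
$$
Eliminate $B_+B_-$ from (6.8) and use the evenness of $g$. ∎

At $s=0$ we have $B_0^2=\pi^2/\cosh^2\pi t=2\operatorname{Re}(\Gamma'/\Gamma)'(\frac12+it)$, and the factor multiplying $B_0^2$ in (6.5) takes the value $-\frac34$. The rest of the right side of (6.5) is $\int R(s,t)g(t)\,dt$, with
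$$
\begin{aligned}
R(s,t)={}&\frac{\zeta(1+s)^4}{\zeta(2+2s)}+2\,\partial\big[Z(s,z_1+z_2)B(t;z_1,z_2)\big]\\
&+2(1+\sec\pi s)\frac{\zeta(s)^2\zeta(1-s)^2}{\zeta(2-2s)}\,B(t;0,0)^2 .
\end{aligned}\tag{6.9}
$$
The function $s^4R(s,t)$ is regular for $|s|\le\frac14$ and of polynomial growth in $t$. We may therefore compare the coefficients of $s^0$ on the two sides of (6.5). Since $g$ is even and $R(s,-t)=\overline{R(s,t)}$ for real $s$, this gives
$$
J(0)-\mathcal S(0)=\int_{-\infty}^\infty\operatorname{Re}\Big\{\operatorname*{Res}_{s=0}\frac{R(s,t)}s-\frac32\Big(\frac{\Gamma'}\Gamma\Big)'(\tfrac12+it)\Big\}\,g(t)\,dt.\tag{6.10}
$$

It remains to see that (6.10) has the shape required in (1.3). Give $(\Gamma^{(p)}/\Gamma)(\frac12+it)$ the weight $p$. The variable $t$ enters (6.9) only through the quotient of two gamma functions in (6.6). The Taylor coefficients of total degree $j$ in $(s,z_1,z_2)$ of this quotient, or of its square, are polynomials of weight $j$ with rational coefficients.

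In the second term of (6.9) the quotient is multiplied by $(s^2-(z_1+z_2)^2)^{-1}$ and a real power series. We extract the coefficient of $s^0z_1z_2$, so only $j\le4$ occurs. In the third term its square is multiplied by a real Laurent series with a pole of order four, so again $j\le4$. The term $(\Gamma'/\Gamma)'$ has weight two. Finally, a monomial of weight at most four contains at most two different $\Gamma^{(p)}/\Gamma$ with $p\ge1$.

Thus (6.10) is the first line of (1.3), and its constants can be read off from the expansions of $\zeta$ and $\Gamma$. With (6.1), this proves (2.4), and hence Theorems A and B. ∎

**Concluding Remark.** The scheme of this section is that of [13, Chapter 4], reduced to one variable. The reduction is possible because Lemma 3 delivers the logarithmic main term directly, so no shifts are needed to separate poles. As a check on the constants, the second and third terms of (6.9) contribute $-7/(12\zeta(2))$ and $2/(3\zeta(2))$ to the coefficient of $(\Gamma'/\Gamma)^4$. Their sum is Ingham's constant $1/(2\pi^2)$.
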